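\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Eliciting Expertise without Knowing What Is Cheap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peer prediction pays agents for agreeing with each other, and agents can agree without working: they can all report the length of an essay, or all consult the same language model. Gao, Wright and Leyton-Brown showed that, for every detail-free mechanism, some such cheap signal makes the truthful equilibrium Pareto dominated. The known remedies use ground truth, samples of the cheap signals, or payments tuned to the hierarchy of signals and their costs.

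We show that the obstacle disappears if an arbitrarily small fraction of agents may shirk. We give a mechanism for one task and three or more agents that knows neither the prior, nor the hierarchy, nor the agents' common cost function. In \emph{every} equilibrium, each agent's expected payment is at most $1+\eta$ times the cost of her effort. For large enough stakes, truthful expert reporting is an equilibrium and is Pareto dominant, whatever cheap signals exist. With an entry fee, no equilibrium contains a cheap answer at all. We extend the guarantees to private costs, to asymmetric agents and, with many tasks, to nonnegative payments. Conversely, in any mechanism that withstands cheap signals, utility must be a function of the cost of the information alone.
\end{abstract}

\section{Introduction}

A requester who cannot check the answers she buys can still compare them with one another. Peer prediction mechanisms \cite{MRZ,Prelec,DG,SAFP,KS19,Kong} turn such comparisons into incentives. When each agent has just one signal about a task, the best of them make truth-telling the highest-paying equilibrium without knowing the prior. Real tasks offer many signals, however, and the one the requester wants is usually the hardest to obtain.

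\subsection{Our setting}

Agents choose how to work on a task. Each method of working has a cost and yields a signal. The requester wants the answer produced by the most demanding method, and she never sees ground truth.

\begin{example}[Peer grading \cite{KS18}]
A grader can look at an essay's length, skim it for style, or study its argument. Graders agree perfectly on length and only weakly on the argument.
\end{example}

\begin{example}[Annotation]
A worker can read a document or paste it into a language model. The requester does not know which models or prompts are in use.
\end{example}

Gao, Wright and Leyton-Brown \cite[Theorem 2]{GWL} proved that every detail-free mechanism has an environment in which the truthful equilibrium is Pareto dominated. A free, irrelevant signal may have exactly the same distribution as the valuable one. Reporting it then earns the same payment and saves the effort.

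Kong and Schoenebeck \cite{KS18} responded by observing that experts also know what non-experts know. Their mechanisms collect reports at every level of a hierarchy and pay for the information that each level adds to those below it. They need either a known hierarchy or infinitely many tasks, and their payment coefficients are chosen using the prior and the costs. They ask how to make payments match actual effort, and they point out that agents may still coordinate on irrelevant features. Recent work \cite{ZPZL,YZ} assumes instead that the requester can sample the cheap signals herself. This leaves the basic question open:
\begin{quote}
Can expertise be made the agents' best option by a requester who knows nothing about the cheap alternatives?
\end{quote}

\subsection{Key Insight and Assumption}

A cheap signal and an expensive signal can have the same distribution, but they respond differently to price. An agent who is offered a small reward for matching the experts will acquire their signal if it is cheap, and will give up if it is expensive.

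We therefore secretly turn a few agents into \emph{challengers}. A challenger does the same job as an expert, for a stake drawn uniformly between zero and a bound $B$. An expert is paid in proportion to the amount by which she outscores a challenger. By the envelope theorem, $B$ times this expected lead is at most what it would cost the challenger to copy the expert's method. Equality holds when that method is optimal at stake $B$. The mechanism thus pays the cost of a report without being told what it is.

The assumption behind this comparison is that the methods open to one agent are open to her peers, possibly at different costs. It is also made in \cite{GWL,KS18}, and Theorem~\ref{thm:general} shows what survives without it.

\subsection{Our contribution}

\begin{theorem*}[Theorem~\ref{thm:main} for a common cost function, informal]
Fix $\eta,\delta>0$. There is an anonymous, detail-free mechanism for one task and $n\ge3$ agents, which makes each agent an expert with probability $1-\delta$, such that:
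\begin{enumerate}
\item In every equilibrium, each agent's expected payment is at most $1+\eta$ times her expected effort cost.
\item Suppose the top method predicts a peer's answer better than every cheaper method. For all large $B$, there is an equilibrium in which all experts use it and report truthfully. No equilibrium is better for any agent, and an expert who shirks in any equilibrium is strictly worse off.
\item If the requester names a minimum effort $\theta$, then in every equilibrium every submitted answer comes from a method that costs at least $\theta$. Part 2 continues to hold if $\theta$ is below the cost of the top method.
\end{enumerate}
\end{theorem*}

This does not contradict \cite{GWL}, where a truthful equilibrium is one in which \emph{all} agents work. It shows that their impossibility holds at $\delta=0$ and at no $\delta>0$. The full results are as follows.

\begin{description}
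\item[Single task:] The mechanism is a black-box transformation of a bounded pairwise score, and it allows private costs. With a suitable fee and any positive aversion to lying, every answer in every equilibrium is the true expert answer (Theorem~\ref{thm:main}). Aggregate guarantees hold with no symmetry at all, even if agents share secret randomness (Theorem~\ref{thm:general}).
\item[Multiple tasks:] The single-task mechanism uses penalties. With $T$ tasks we give a mechanism with nonnegative payments, and with no parameter that depends on the environment. It achieves the cost bound and Pareto dominance up to a total error of $O(1/T)$ per agent (Theorem~\ref{thm:multi}).
\item[Necessity:] Suppose a mechanism's intended equilibrium stays Pareto dominant when cheaper irrelevant signals are added. Then its utilities depend on the cost of the signal and not on its distribution, and some agent must sometimes shirk (Theorem~\ref{thm:converse}).
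\end{description}

\subsection{Road Map}

Section~\ref{sec:tools} collects two tools. Section~\ref{sec:model} gives the model, the necessity theorem and the payment rule that we aim to implement. Sections~\ref{sec:single} and~\ref{sec:multi} treat one task and many tasks, and can be read independently. Section~\ref{sec:discussion} discusses limitations.

\subsection{Related Work}

\paragraph{Model perspective}
We use the model of methods and costs from \cite{KS18}, with a single top method and no required order among the others. It contains the two-signal model of \cite{GWL}. Our Pareto guarantee resembles the informed truthfulness of Shnayder et al.\ \cite{SAFP}, with ``uninformed'' replaced by ``produced by any cheaper method''.

\paragraph{Mechanism design perspective}
Zhang, Pang, Zhu and Liu \cite{ZPZL} condition the score on the requester's own sample of a cheap signal. They require that this sample nearly screen off the agents' cheap signals, or else they restrict the strategies. Yu and Zhang \cite{YZ} penalize similarity to the requester's samples from a known list of cheap sources. Their welfare guarantees hold below a cost tolerance computed from the expected scores, and for restricted classes of strategies. We use no such samples and allow all reporting strategies. Unknown effort costs have been handled by auctions \cite{PRGJ} and by learning a reward level \cite{LC}, in models without cheap signals to coordinate on.

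\paragraph{Technical perspective}
Our ingredients are classical. The envelope formula is from \cite{Myerson,MS}, and Caplin, Csaba, Leahy and Nov \cite{CCLN} use it to recover attention costs from accuracy on tasks with known answers. Estimating an envelope integral from one random point appears in \cite{APTT}. Comparison with a similar agent is Shleifer's yardstick competition \cite{Shleifer}, and Rahman \cite{Rahman} uses rare secret shirking to discipline monitors. Our multi-task mechanism uses random price elicitation \cite{BDM}, task bundling \cite{BK} and multiplicative payments \cite{SZ}. Small preferences for honesty come from implementation theory \cite{Matsushima}. What is new, to our knowledge, is the use of a peer's response to stakes to bound payments by effort across all equilibria of a peer prediction game.

\section{Mechanism Design Tools}\label{sec:tools}

\subsection{The envelope formula}

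Consider an agent with a set of options $\pi$. Each has an expected score $S(\pi)\in[0,1]$ and a cost $c(\pi)\ge0$, and some option is free. At \emph{stake} $b\ge0$ her payoff is $bS(\pi)-c(\pi)$. Let $V(b)=\sup_\pi\,[bS(\pi)-c(\pi)]$.

\begin{lemma}\label{lem:envelope}
Suppose that at each stake $b\in[0,B]$ the agent makes a possibly random choice with expected score $x(b)$ and expected payoff $V(b)-e(b)$, where $x$ and $e$ are measurable. Let $\bar e=\frac1B\int_0^Be$.
\begin{enumerate}
\item[(i)] If $\bar e=0$, then $\int_0^bx=V(b)$ for all $b\in[0,B]$.
\item[(ii)] In general, $\int_0^Bx\ge V(B)-2\sqrt{B\bar e}$.
\end{enumerate}
\end{lemma}

The proof is in the appendix.

\subsection{The quadratic scoring rule}

Let $\Sigma$ be a finite set with $|\Sigma|\ge2$, let $\Delta_\Sigma$ be the set of distributions on it, and let $\mathbf e_x$ be the point mass at $x$. The quadratic rule is $Q(q,x)=1-\frac12\|q-\mathbf e_x\|^2\in[0,1]$. We write $I$ for Shannon mutual information.

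\begin{lemma}\label{lem:quadratic}
Let $X\in\Sigma$, let $Y$ be a finite random variable, and let $Z$ be a function of $Y$. The unique optimal forecast of $X$ given $Y$ is $q_Y=\E[\mathbf e_X\mid Y]$. Moreover $\E\,Q(q_Y,X)\ge\E\,Q(q_Z,X)$, strictly if and only if $I(Y;X\mid Z)>0$.
\end{lemma}

\begin{proof}
For a forecast $q$ based on $Y$ and independent coins, orthogonality gives $\E\,Q(q_Y,X)-\E\,Q(q,X)=\frac12\E\|q_Y-q\|^2$. Finally, $q_Y=q_Z$ almost surely exactly when $X$ and $Y$ are independent given $Z$.
\end{proof}

\section{Model and Mechanism Design Framework}\label{sec:model}

\subsection{Information Structure}

There are $n$ risk-neutral agents and a finite set $M$ of methods. Agent $i$ performs one method $m$ and privately observes a signal $\Psi_i^m$ from a finite set. The joint law of the vectors $(\Psi_i^m)_{m\in M}$ is invariant under permutations of the agents, and is otherwise arbitrary.

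Agent $i$ privately knows her cost function $h_i:M\to[0,\infty)$. The cost functions are i.i.d.\ with finite support $\mathcal H$, and are independent of the signals. We write $\bar h(m)=\E\,h_i(m)$. When $|\mathcal H|=1$ we say that costs are \emph{common}. Some method is free for every $h\in\mathcal H$; its signal need not be trivial. Utility is payment minus cost.

\begin{assumption}[Hierarchy]\label{ass:top}
There is a top method $m^*$ such that, for every $m\ne m^*$, the signal $\Psi_i^m$ is a function of $\Psi_i^{m^*}$, and $h(m)<h(m^*)$ for all $h\in\mathcal H$. The top method is not free.
\end{assumption}

The requester wants the \emph{answer} $X_i\in\Sigma$, a fixed function of $\Psi_i^{m^*}$. The agents know the environment. The mechanism knows $\Sigma$, but it does not know $M$, the law of the signals or the law of the costs. Equilibrium means Bayes--Nash equilibrium, and mixed and asymmetric equilibria are included. Agents do not communicate during the mechanism.

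\subsection{Base Scores}

A \emph{base score} is a measurable function $s:R\times R\to[0,1]$ of an agent's report and a peer's report. It comes with a truthful reporting rule $\tau$, which maps top signals to $R$. A \emph{plan} $\pi=(m,\rho)$ consists of a method and a possibly random rule $\rho$ that maps its signal to a report. We put $h(\pi)=h(m)$ and call $\pi^*=(m^*,\tau)$ the \emph{truthful plan}. The expected score of $\pi$ against a truthful peer is
\[
A(\pi)=\E\,s\big(\rho(\Psi_1^m),\tau(\Psi_2^{m^*})\big).
\]

\begin{definition}
The score has \emph{margin} $\mu>0$ if $\pi^*$ maximizes $A$, and for each $m\ne m^*$ the maximum of $A$ over plans with method $m$ is attained and is at most $A(\pi^*)-\mu$. It is \emph{strict} if, up to null events, $\pi^*$ is the only maximizer.
\end{definition}

A margin concerns only deviations against a truthful peer. Coordinating on a cheap signal may score much higher than the truth.

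If experts always agree and no other method determines the answer, then output agreement, $s(x,x')=\one[x=x']$, has a margin and is strict. For noisy answers we follow \cite{Prelec,RF} and ask for an answer together with a forecast of the peer's answer. For $\kappa\in[0,1)$ and $R=\Sigma\times\Delta_\Sigma$, let
\[
s_\kappa\big((x,q),(x',q')\big)=(1-\kappa)\,Q(q,x')+\kappa\,\one[\,q\ne q'\text{ or }x=x'\,].
\]
The truthful report is the agent's answer and her posterior on a peer's answer.

\begin{lemma}\label{lem:base}
Suppose $I(\Psi_1^{m^*};X_2\mid\Psi_1^m)>0$ for all $m\ne m^*$. Then $s_0$ has a margin.

Suppose also that top signals with different answers induce different posteriors on $X_2$, and that $\Pr[\Psi_2^{m^*}=\psi\mid\Psi_1^{m^*}=\psi]>0$ for every possible $\psi$. Then $s_\kappa$ has a margin and is strict for every $\kappa\in(0,1)$.
\end{lemma}

The proof is in the appendix. The first hypothesis says that the top method adds some information about a peer's answer. It is the analogue of the conditional mutual information that \cite{KS18} rewards.

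\subsection{What Any Solution Must Pay}

In this subsection a mechanism is any protocol in which agents exchange messages with a randomizing center, and each agent privately performs a method at a prescribed point. Payments are bounded functions of the messages and the center's coins. Costs are common.

Let $F$ be a symmetric law of signals and let $c>0$. The environment $\mathcal E(F,c)$ has a free method with a constant signal, and a method of cost $c$ whose signals have law $F$. For $0<c'<c$, the environment $\mathcal E(F',c';F,c)$ adds a middle method of cost $c'$. Its signals have law $F'$ and are independent of the $F$-signals. The top method reveals both of the agent's signals.

\begin{lemma}\label{lem:embed}
Every equilibrium of $\mathcal E(F,c)$, and every equilibrium of $\mathcal E(F',c')$, is an equilibrium of $\mathcal E(F',c';F,c)$ with the same utilities.
\end{lemma}

\begin{proof}
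If the others ignore their $F'$-signals, then an agent's $F'$-signal is independent of everything else she faces. Any deviation can be simulated at no greater cost by drawing that signal from private coins and replacing the middle method by the free one. If the others never use the top method, the same argument applies to her $F$-signal, with the top method replaced by the middle one.
\end{proof}

Fix a family $\mathcal F$ of laws and a bound $\bar c>0$. Suppose that for each $F\in\mathcal F$ and $c\in(0,\bar c)$ the mechanism has an intended equilibrium $\sigma(F,c)$ of $\mathcal E(F,c)$, with utilities $U_i(F,c)$. Call the mechanism \emph{cheap-signal-proof} if, for all such $F,c$ and all $F'\in\mathcal F$ and $c'\in(0,c)$, no equilibrium of $\mathcal E(F',c';F,c)$ gives any agent $i$ more than $U_i(F,c)$. As in \cite{GWL}, the intended equilibrium makes no use of the irrelevant signal.

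\begin{theorem}\label{thm:converse}
Every cheap-signal-proof mechanism has the following properties.
\begin{enumerate}
\item[(a)] There are nondecreasing functions $u_i$ such that, for all $c$ outside a countable set, $U_i(F,c)=u_i(c)$ for all $F\in\mathcal F$.
\item[(b)] In each $\sigma(F,c)$, some agent skips the costly method with positive probability.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Applying Lemma~\ref{lem:embed} to $\sigma(F',c')$ gives $U_i(F',c')\le U_i(F,c)$ for all $F,F'$ and $c'<c$. Fix $F_0\in\mathcal F$ and let $u_i=U_i(F_0,\cdot)$. Then $u_i$ is nondecreasing, and $u_i(c^-)\le U_i(F,c)\le u_i(c^+)$ for all $F$. A monotone function has countably many jumps.

(b) This is the argument of \cite{GWL}. Suppose all agents work almost surely, and lower the cost to $c'<c$. The utility of following $\sigma(F,c)$ rises by $c-c'$, and that of any deviation rises by at most as much. So the profile is an equilibrium of $\mathcal E(F,c')$, and hence of $\mathcal E(F,c';F,c)$. Its utilities are $U_i(F,c)+c-c'$, a contradiction.
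\end{proof}

A solution therefore cannot leave agents a rent that grows with mutual information. It must reimburse their cost and add a markup that depends on that cost alone.

\subsection{The Replication Cost Paradigm}

Fix any behavior of a peer, and let $S(\pi)$ be the expected score of plan $\pi$ against her. The value of this job at stake $b$, for a given agent and on average, is
\[
V(h,b)=\sup_\pi\,[\,bS(\pi)-h(\pi)\,],\qquad \bar V(b)=\E_h V(h,b).
\]
For a markup $K\ge1$, we would like to pay $K\big(BS(\pi)-\bar V(B)\big)$ for plan $\pi$. Since anyone can copy the plan, $\bar V(B)\ge BS(\pi)-\bar h(\pi)$. Hence
\begin{equation}\label{eq:rcp}
K\big(BS(\pi)-\bar V(B)\big)\le K\,\bar h(\pi),
\end{equation}
with equality if $\pi$ is optimal at stake $B$ for every $h\in\mathcal H$.

The term $\bar V(B)$ depends on the environment and on which equilibrium is being played. A mechanism must estimate it without changing the paid agent's incentives. It must also leave no rent to the agents who supply the estimate, or they could prefer a cheap equilibrium.

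\section{Single-task Setting}\label{sec:single}

\subsection{The Mechanism}

Let $n\ge3$. The parameters are a base score $s$, a stake bound $B>0$, a markup $K\ge1$, a fee $\phi\ge0$ and a probability $\delta\in(0,1)$.

\paragraph{Replication Mechanism}
\begin{description}
\item[Assignment] Independently, each agent $i$ receives a uniformly random \emph{reference} $t_i\ne i$. With probability $1-\delta$ she is an \emph{expert}. Otherwise she is a \emph{challenger}, with a stake $b_i$ uniform on $[0,B]$. She learns only her own assignment.
\item[Report] Before the task is shown, each expert privately accepts or declines. Each accepting expert and each challenger then performs a method and sends a report $r_i\in R$. The requester keeps the experts' reports.
\item[Score] Let $S_i=s(r_i,r_{t_i})$ if $t_i$ is an accepting expert, and $S_i=0$ otherwise. Let $J_i(b)$ be the set of challengers $j\ne i$ with $t_j=t_i$ and $b_j\le b$. The \emph{benchmark} of agent $i$ is
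\[
G_i(b)=\frac{B\,(n-1)}{\delta\,(n-2)}\sum_{j\in J_i(b)}S_j .
\]
\item[Payment] An accepting expert receives $K\big(BS_i-G_i(B)\big)-\phi$. A declining expert receives $0$. A challenger receives $b_iS_i-G_i(b_i)$.
\end{description}

Thus experts are measured against challengers, and challengers against challengers with lower stakes. Payments are bounded. Adding a constant to all of them makes them nonnegative and changes neither the equilibria nor their ranking.

\subsection{Analysis}

Define $g_h(m)=K\bar h(m)-h(m)$. We adapt the term ``potent'' from \cite{KS18}. Here the condition involves only the costs, and not the prior.

\begin{definition}
The pair $(K,\phi)$ is \emph{potent} if $g_h(m^*)\ge\phi$ for some $h\in\mathcal H$, and
\[
g_h(m)<\max\{\phi,\,g_h(m^*)\}\qquad\text{for all }h\in\mathcal H\text{ and }m\ne m^*.
\]
It is \emph{separating} if, in addition, $g_h(m)<\phi$ for all $h\in\mathcal H$ and $m\ne m^*$.
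\end{definition}

With common costs, $g_h=(K-1)h$. So $(K,0)$ is potent for \emph{every} $K>1$ in \emph{every} environment. The pair $(K,(K-1)\theta)$ is potent whenever $0\le\theta\le h(m^*)$, and it is separating if $\theta$ also exceeds the costs of all other methods. With private costs, $\bar h$ has its unique maximum at $m^*$. So for all large $K$ the pair $(K,0)$ is potent and a separating fee exists.

\begin{theorem}\label{thm:main}
The Replication Mechanism has the following properties.
\begin{enumerate}
\item[(a)] \textbf{Payments are backed by effort.} For any base score and in every equilibrium, an expert who accepts and uses method $m$ has expected payment at most $K\bar h(m)-\phi$. Almost surely, every accepting expert $i$ uses a method with $g_{h_i}(m)\ge\phi$. At almost every stake, a challenger's expected utility, averaged over her cost function, is zero.

\item[(b)] \textbf{Expertise is an equilibrium.} Suppose $s$ has margin $\mu$, the probability $p=(1-\delta)\Pr_h[g_h(m^*)\ge\phi]$ is positive, and $B>\max_{h\in\mathcal H}h(m^*)/(p\mu)$. Then there is an equilibrium in which expert $i$ accepts exactly when $g_{h_i}(m^*)\ge\phi$, and then follows the truthful plan. Her expected payment is exactly $K\bar h(m^*)-\phi$. If $s$ is strict, the truthful plan is her only optimal plan.

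\item[(c)] \textbf{Expertise is Pareto dominant.} Suppose also that $(K,\phi)$ is potent. Then no equilibrium gives any agent a higher expected utility than the one in (b). This remains true conditional on being an expert with any given cost function. An expert who accepts and uses a method other than $m^*$, in any equilibrium, gets strictly less.

\item[(d)] \textbf{All answers are true.} Let $s=s_\kappa$ and let $(K,\phi)$ be separating. Suppose an expert who has observed $X_i$ suffers a disutility $\xi>0$, however small, from submitting a different answer. Then in every equilibrium, almost surely, every accepting expert performs $m^*$ and submits $X_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a strategy profile and an agent $t$. Let $S_t(\pi)$ be the expected score of an agent $i\ne t$ who has reference $t$ and follows $\pi$. The behavior of $t$ depends only on her own cost, assignment, coins and signal. The signals are symmetric and independent of the costs, assignments and coins. So $S_t(\pi)$ does not depend on the identity, cost or stake of $i$. Define $V_t(h,b)$ and $\bar V_t(b)$ from $S_t$ as in Section~\ref{sec:model}.

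The benchmark $G_i$ involves only the behavior of $t_i$ and of challengers other than $i$, so agent $i$ cannot influence it. A best-responding challenger $j$ with reference $t$, cost $h$ and stake $b$ therefore maximizes $bS_t(\pi)-h(\pi)$, for almost every $b$. Let $x_j(h,b)$ be her expected score. Each of the $n-2$ agents $j\notin\{i,t\}$ is a challenger with reference $t$ with probability $\delta/(n-1)$, and her stake has density $1/B$. So whenever challengers best respond, Lemma~\ref{lem:envelope}(i) gives
\begin{equation}\label{eq:bench}
\E[G_i(b)\mid t_i=t]=\frac1{n-2}\sum_{j\notin\{i,t\}}\E_h\int_0^bx_j(h,y)\,dy=\bar V_t(b).
\end{equation}
The same holds conditional on the cost, role, stake and plan of $i$, because she chooses her plan before seeing any signal.

(a) By \eqref{eq:bench}, an expert with reference $t$ and plan $\pi=(m,\rho)$ has expected payment
\begin{equation}\label{eq:pay}
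K\big(BS_t(\pi)-\bar V_t(B)\big)-\phi .
\end{equation}
By \eqref{eq:rcp} this is at most $K\bar h(m)-\phi$. Her utility is thus at most $g_{h_i}(m)-\phi$. If that is negative, she strictly prefers to decline. A challenger's utility is $V_t(h,b)-\bar V_t(b)$, whose mean over $h$ is zero.

(b) Let the experts behave as described. Each agent is then an accepting expert with probability $p$, independently of the signals, so $S_t=pA$ for every $t$. For each method the maximum of $A$ is attained. Challengers therefore have best responses, which we can choose measurably among finitely many plans. Their choices do not affect $S_t$.

For $b\ge B$, any $h\in\mathcal H$ and any plan $\pi$ whose method is not $m^*$,
\[
bpA(\pi)-h(\pi)\le bpA(\pi^*)-bp\mu<bpA(\pi^*)-h(m^*).
\]
Among plans with method $m^*$, the plan $\pi^*$ is optimal, and uniquely so if $s$ is strict. Taking $b=KB$ shows that $\pi^*$ is optimal for an accepting expert. Taking $b=B$ shows that \eqref{eq:rcp} is an equality for $\pi^*$, so \eqref{eq:pay} equals $K\bar h(m^*)-\phi$. Accepting then yields utility $g_{h_i}(m^*)-\phi$, and the stated acceptance rule is optimal.

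(c) In the equilibrium of (b), an expert with cost $h$ has utility $\max\{0,g_h(m^*)-\phi\}$. In any equilibrium she gets $0$ by declining, and at most $g_h(m)-\phi$ by using $m$. By potency neither is larger, and the latter is strictly smaller when $m\ne m^*$. The challenger role contributes zero to her ex-ante utility in every equilibrium.

(d) The disutility does not affect challengers and can only lower an expert's utility. So the proof of (a) still applies, and every accepting expert almost surely performs $m^*$. Suppose she misreports her answer with probability $\ell>0$. Whenever she would send a false pair $(x,q)$, let her instead send $(X_i,(1-\zeta)q+\zeta u)$, where $u$ is uniform on $\Delta_\Sigma$ and $\zeta>0$. This forecast almost surely differs from her reference's, so the second term of $s_\kappa$ does not fall. The first term falls by $O(\zeta)$. Her gain is at least $\ell\,(\xi-O(KB\zeta))$, which is positive for small $\zeta$. This contradicts equilibrium.
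\end{proof}

With common costs and $\phi=0$, the truthful equilibrium gives every agent utility $(1-\delta)(K-1)h(m^*)$. For large $B$ the mechanism is therefore cheap-signal-proof on any family with a uniform margin, and its utilities have the form required by Theorem~\ref{thm:converse}. The expert's expected payment in (b) does not depend on $B$, so the requester may set $B$ generously.

\begin{example}
Take the grading costs of \cite{KS18}. Length, writing and quality cost $(1,2,5)$ for a fifth of the population and $(1,4,10)$ for the rest, so $\bar h=(1,3.6,9)$. With $K=1.25$, the two functions $g_h$ are $(0.25,2.5,6.25)$ and $(0.25,0.5,1.25)$.

The fee $\phi=0$ is potent: in the best equilibrium all experts judge quality and earn $11.25$. The fee $\phi=6$ is separating: low-cost graders judge quality for $5.25$, the others decline, and no equilibrium contains an expert who stops at length or writing. These numbers do not depend on the accuracy of the three signals.
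\end{example}

\paragraph{Relation to the hierarchical paradigm}
Let costs be common and $\phi=0$. Suppose that, as her stake grows from zero, a challenger passes through methods $m_0,\dots,m_k=m^*$, with expected scores $y_0,\dots,y_k$, and switches at stakes $\alpha_1,\dots,\alpha_k$. Indifference gives $h(m_l)-h(m_{l-1})=\alpha_l(y_l-y_{l-1})$. A truthful expert therefore earns $K\sum_l\alpha_l(y_l-y_{l-1})$. This is a weighted sum of information gains, as in \cite{KS18}, but the levels and coefficients now come from the challenger's behavior.

\paragraph{Imperfect play}
The payment bound in (a) uses only that challengers best respond. It holds for any strategies that the experts may have agreed on. If each challenger, given her reference, has expected regret at most $e$, then Lemma~\ref{lem:envelope}(ii) and Jensen's inequality show that the bound grows by at most $2K\sqrt{Be}$.

\subsection{Dropping Symmetry}

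Now let each agent start with a private type $\omega_i$ from a finite set. Her type determines her cost function, and every type has a free method. The joint law of all types and signals is arbitrary. This covers fixed heterogeneous costs as in \cite{KS18}, unequal skill, and secret keys shared in advance by any groups of agents.

Let $U$ be the agents' total expected utility and $C$ the experts' total expected cost. Let $N_+$ and $N_-$ be the expected numbers of experts who accept and decline.

\begin{theorem}\label{thm:general}
In this general model the following hold.
\begin{enumerate}
\item[(a)] Every equilibrium satisfies $0\le U\le(K-1)C-\phi N_++KBN_-$.
\item[(b)] Suppose declining is not allowed and $\phi=0$. Then in every equilibrium the total expected payment is at most $K$ times the total expected cost.
\item[(c)] In the setting of (b), let $s=s_0$ and let Assumption~\ref{ass:top} hold. Suppose $I(\Psi_i^{m^*};X_t\mid\Psi_i^m,\omega_i=\omega)>0$ for all $i\ne t$, all possible types $\omega$ and all $m\ne m^*$. Then for large $B$ there is an equilibrium in which all experts perform $m^*$ and report truthfully, and it maximizes $U$ over all equilibria.
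\end{enumerate}
\end{theorem}

An individual benchmark may now be wrong, but the errors cancel when we sum over the agents who could share a reference. For $K>1$, part (a) implies that if nobody declines, the average answer costs at least $\phi/(K-1)$ to produce. Low average effort must therefore show up as refusals, which the requester can see. The proof is in the appendix.

\section{Multi-task Setting}\label{sec:multi}

We now match payments to costs without penalties. There are $n\ge2$ experts and one challenger, agent $0$. All $n+1$ agents have symmetric signals and a common cost function $h$. There are $T$ i.i.d.\ tasks.

As in \cite{KS18}, effort is chosen before signals are seen. A \emph{batch plan} $\pi$ selects a method for each task, and $h(\pi)$ is the sum of their costs. Each report may then depend on all of the agent's signals, so we do not assume consistent strategies. Let $H=Th(m^*)$.

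The mechanism offers the experts the highest rate at which the challenger would refuse to do their job for a $1/K$ share of the pay. Its parameters are $K>1$, $\varepsilon>0$, $\gamma\in(0,\frac12]$ and a cap $L\ge2\varepsilon$ that is a multiple of $\varepsilon$. Let $\Lambda=\{\varepsilon,2\varepsilon,\dots,L\}$ and $\delta=\varepsilon/L$. The batch score is
\[
W(r,r')=\prod_{k=1}^T\big(1-\gamma+\gamma\,s(r_k,r'_k)\big)\in[0,1].
\]

\paragraph{Underbidding Mechanism}
\begin{description}
\item[Bid] Before the tasks are shown, the challenger privately marks any set of pairs $(\lambda,t)\in\Lambda\times[n]$.
\item[Rate] With probability $1-\delta$, the rate $\lambda$ is the largest element of $\Lambda$ that appears in no marked pair, or $0$ if there is none. With probability $\delta$ there is an \emph{audit}, and the rate comes from a uniformly random pair $(\lambda,t)$.
\item[Experts] The experts learn only $\lambda$ and then report on all tasks. Expert $i$ is paid $\lambda W(r_i,r_{i+1})$, where $r_{n+1}=r_1$.
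\item[Challenger] In an audit of a marked pair, the challenger learns $(\lambda,t)$, reports on all tasks, and is paid $(\lambda/K)W(r_0,r_t)$. In an audit of an unmarked pair she is paid $\varepsilon$. Outside audits she is paid nothing.
\end{description}

\begin{theorem}\label{thm:multi}
All payments of the Underbidding Mechanism are nonnegative, and the following hold.
\begin{enumerate}
\item[(a)] In every equilibrium, each expert's expected payment is at most $K$ times her expected cost, plus $(K+1)\varepsilon$. The challenger's expected payment is at most $\varepsilon$.
\item[(b)] Suppose $s$ has margin $\mu$ and $s(r^\circ,r^\circ)=1$ for some $r^\circ\in R$. Put $a=1-\gamma+\gamma A(\pi^*)$, and suppose
\begin{equation}\label{eq:cond}
(K-1)H\ge\varepsilon,\qquad(1-\gamma\mu)^T(H+\varepsilon)\le\varepsilon,\qquad L\ge K(H+\varepsilon)\,a^{-T}.
\end{equation}
Then there is an equilibrium in which, outside audits, all experts follow the truthful plan on every task. Outside audits, an expert's payment has mean in $[KH,K(H+\varepsilon)]$, and its variance is at most $e^{\gamma^2T}-1$ times its squared mean. No equilibrium improves any agent's utility by more than $(K+2)\varepsilon$.
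\item[(c)] Set $\varepsilon=1/T$, $\gamma=T^{-2/3}$ and $L=\lceil e^{\sqrt T}\rceil$. In every environment in which $s$ has a margin, \eqref{eq:cond} holds for all large $T$, and the relative variance in (b) is $O(T^{-1/3})$.
\end{enumerate}
\end{theorem}

Both output agreement and $s_\kappa$ have a report $r^\circ$ as required; for $s_\kappa$, take $(x,\mathbf e_x)$. If experts always agree and $s$ is output agreement, then $a=1$. In that case experts report only their answers, and their truthful payment outside audits is deterministic.

If experts coordinate on a cheap signal, the challenger underbids them at every rate that would leave a large rent. If they work, the product score makes cheap imitation nearly worthless, so the challenger stops underbidding when her share of the pay falls to about $H$. The proof is in the appendix.

\section{Discussion and Future Work}\label{sec:discussion}

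A requester does not need to know which signals are cheap, because a peer with weak incentives will find them for her. Three limitations of our results cannot be removed.
\begin{itemize}
\item An equilibrium in which nobody works always remains, since a lone worker has nobody to be compared with. With a positive fee, it takes the visible form of refusal.
\item Eliminating intermediate effort, as opposed to making it Pareto dominated, requires some knowledge of costs. By Lemma~\ref{lem:embed}, an equilibrium that uses a signal survives when an independent, more expensive signal is added.
\item Some full-effort equilibria must tie. If $Z$ is a free common bit, the same game describes a requester who wants a binary answer $X_i$ and one who wants $X_i\oplus Z$. Theorem~\ref{thm:main}(d) shows that any aversion to lying breaks such ties.
\end{itemize}

Other limitations may be removable. We assume risk neutrality, and the single-task payments have high variance when $\delta$ is small. In the multi-task mechanism audits are rare, so the challenger's incentive is weak, and effort cannot adapt to signals from earlier tasks. Our Pareto guarantees assume that the desired method is the most expensive one, since a markup on cost would also reward expensive busywork. Finally, we exclude side payments to challengers and the sharing of signals after the task is shown.

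The main empirical question is whether real workers respond to stakes as the envelope formula predicts, and experiments in the style of \cite{CCLN} could test this.

\appendix
\section{Additional proofs}

\begin{proof}[Proof of Lemma~\ref{lem:envelope}]
The function $V$ is a supremum of affine functions with slopes in $[0,1]$. It is therefore convex, nondecreasing and $1$-Lipschitz, and $V(0)=0$. Using at stake $b'$ the choice made at stake $b$ gives
\begin{equation}\label{eq:subgrad}
V(b')\ge V(b)-e(b)+(b'-b)\,x(b).
\end{equation}

(i) For almost every $b$ we have $e(b)=0$, so $x(b)$ is a subgradient of $V$ at $b$. Hence $x=V'$ almost everywhere, and we integrate.

(ii) By (i) and the bound $V(B)\le B$, we may assume $0<\bar e<B$. Let $d=\sqrt{B\bar e}<B$. Put $b'=b-d$ in \eqref{eq:subgrad} and integrate over $b\in[d,B]$:
\[
d\int_0^Bx\;\ge\;\int_{B-d}^BV-\int_0^dV-B\bar e\;\ge\;\Big(dV(B)-\frac{d^2}2\Big)-\frac{d^2}2-d^2 .
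\]
Dividing by $d$ gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Apply Lemma~\ref{lem:quadratic} with $X=X_2$, $Y=\Psi_1^{m^*}$ and $Z=\Psi_1^m$. For each method, the expectation of $Q$ is maximized by the posterior alone. This maximum is strictly smaller for each of the finitely many $m\ne m^*$ than for $m^*$. So $s_0$ has a margin $\mu$.

Under the additional hypotheses, a truthful peer's forecast determines her answer. Every forecast can therefore be paired with an answer that makes the indicator in $s_\kappa$ equal to $1$ almost surely, and the truthful report is such a pair. So $s_\kappa$ has margin $(1-\kappa)\mu$. An optimal plan must use $m^*$ and report the posterior. If it also reports a wrong answer, it loses $\kappa$ whenever the peer has the same signal, which has positive conditional probability. So $s_\kappa$ is strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
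Fix an equilibrium. Let $S_{i,t,\omega}(\pi)$ be the expected score of agent $i$ with reference $t$, type $\omega$ and plan $\pi$. Define
\[
v_{i,t}(b)=\E_{\omega_i}\sup_\pi\,[\,bS_{i,t,\omega_i}(\pi)-h_i(\pi)\,],\qquad
\bar v_{i,t}(b)=\frac1{n-2}\sum_{j\notin\{i,t\}}v_{j,t}(b).
\]
Assignments are independent of types and signals, and no agent influences her own benchmark. Applying Lemma~\ref{lem:envelope}(i) to each type of each challenger gives $\E[G_i(b)\mid t_i=t]=\bar v_{i,t}(b)$, as in \eqref{eq:bench}. Each $v_{j,t}$ occurs in exactly $n-2$ of the averages $\bar v_{i,t}$, so
\begin{equation}\label{eq:cancel}
\sum_{i\ne t}\big(v_{i,t}(b)-\bar v_{i,t}(b)\big)=0\qquad\text{for all }t\text{ and }b.
\end{equation}
A challenger $i$ with reference $t$ and stake $b$ has expected utility $v_{i,t}(b)-\bar v_{i,t}(b)$ for almost every $b$. By \eqref{eq:cancel}, challengers contribute zero to $U$.

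Now condition on $i$ being an expert with reference $t$. Let $D$ be the indicator that she declines, and let $c$ be her cost, with $c=0$ if she declines. Her utility is
\[
K(1-D)(BS_i-c)-KG_i(B)+(K-1)c-(1-D)\phi+KD\,G_i(B).
\]
For every type, the supremum in the definition of $v_{i,t}(B)$ is nonnegative. Hence $\E[(1-D)(BS_i-c)]\le v_{i,t}(B)$. Replacing each $S_j$ by $1$ bounds $G_i(B)$ by a variable that has mean $B$ and depends only on the others' assignments. That variable is independent of $D$, so $\E[DG_i(B)]\le B\,\E D$. Her expected utility is thus at most
\[
K\big(v_{i,t}(B)-\bar v_{i,t}(B)\big)+(K-1)\E c-\phi\,\E[1-D]+KB\,\E D .
\]
Multiply by $(1-\delta)/(n-1)$, sum over all pairs $i\ne t$, and use \eqref{eq:cancel}. This gives the upper bound in (a). The lower bound holds because every expert can decline.

If declining is not allowed and $\phi=0$, the same computation with $D=0$ gives $U\le(K-1)C$. Total payment equals $U$ plus total cost, and $C$ is at most total cost. This proves (b).

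For (c), every equilibrium now satisfies
\begin{equation}\label{eq:welfare}
U\le(K-1)C\le(K-1)(1-\delta)\sum_i\E\,h_i(m^*).
\end{equation}
Let each expert $i$ perform $m^*$ and report $X_i$, together with her posterior on $X_{t_i}$ given her type and signal. Apply Lemma~\ref{lem:quadratic} conditional on each type. This plan maximizes the expected score, and it beats every other method by a positive amount that is uniform over the finitely many triples $(i,t,\omega)$. For large $B$ it is therefore optimal at both stakes $B$ and $KB$. Challengers have best responses by the same lemma. Optimality at $KB$ makes the profile an equilibrium. Optimality at $B$ gives $\E[BS_i-c]=v_{i,t}(B)$, so \eqref{eq:welfare} holds with equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
(a) The experts' behavior depends only on the announced rate. Let $W_{\lambda,t}(\pi)$ be the expected batch score of $\pi$ against expert $t$ at rate $\lambda$. By symmetry it is the same for every agent other than $t$.

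The challenger's utility is $\delta$ times an average over all pairs. An unmarked pair contributes $\varepsilon$. A marked pair contributes $(\lambda/K)W_{\lambda,t}(\pi)-h(\pi)$, for the plan $\pi$ that she uses on that pair. So in equilibrium she almost surely marks every pair for which some plan yields more than $\varepsilon$. Every rate chosen with positive probability outside audits therefore satisfies
\[
\lambda W_{\lambda,t}(\pi)\le K\big(h(\pi)+\varepsilon\big)\qquad\text{for all }t\text{ and }\pi .
\]
Apply this to the plans that each expert uses at that rate. Audits add at most $\delta L=\varepsilon$ to any agent's expected payment. This proves (a).

(b) \emph{Scores against a truthful peer.} Write $w(\pi)$ for the expected batch score of $\pi$ against a peer who is truthful on all tasks. Given an agent's signals and coins, the peer's reports are independent across tasks. The law of the $k$th report depends only on the agent's $k$th method and signal. So the conditional expectation of $W$ is a product of nonnegative factors. Maximize each factor over the $k$th report, and take expectations using the independence of the tasks. A task done with $m^*$ contributes at most $a$. Any other task contributes at most $a-\gamma\mu\le a\beta$, where $\beta=1-\gamma\mu$. Thus a plan that uses another method on exactly $l$ tasks has
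\[
w(\pi)\le a^T\beta^l,\qquad h(\pi)\ge(1-l/T)H .
\]
The truthful batch plan has score $a^T$ and cost $H$.

Let $\lambda_0=(H+\varepsilon)a^{-T}$. By convexity, $\beta^l\le(1-l/T)+(l/T)\beta^T$. The second condition in \eqref{eq:cond} now gives
\[
\lambda_0w(\pi)-h(\pi)\le(H+\varepsilon)\Big(1-\frac lT\Big)+\frac lT\,\varepsilon-\Big(1-\frac lT\Big)H=\varepsilon ,
\]
with equality for the truthful plan. That plan is optimal at stake $\lambda_0$ and has the highest score, so it is optimal at every larger stake. Moreover, the value of the job exceeds $\varepsilon$ exactly when the stake exceeds $\lambda_0$.

\emph{The equilibrium.} At rates $\lambda\ge\lambda_0$, let all experts be truthful. At lower rates, let them use the free method and report $r^\circ$ on every task, which earns the maximal score at no cost. In both cases they best respond. Let the challenger mark exactly the pairs that are worth more than $\varepsilon$ to her, and use an optimal plan on them. Among rates $\lambda\ge\lambda_0$, she marks exactly those above $K\lambda_0$.

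Let $\lambda^*$ be the largest element of $\Lambda$ that is at most $K\lambda_0$. By the first and third conditions in \eqref{eq:cond}, and since $\lambda_0\ge H$, we have $\lambda^*>K\lambda_0-\varepsilon\ge\lambda_0$. So $\lambda^*$ is the rate outside audits, and the experts are truthful at that rate. An expert's mean payment $\lambda^*a^T$ lies between $K(H+\varepsilon)-\varepsilon\ge KH$ and $K(H+\varepsilon)$.

\emph{Variance.} The payment is $\lambda^*$ times a product of $T$ i.i.d.\ variables in $[1-\gamma,1]$. Each has mean $a\ge\frac12$ and variance at most $\gamma^2/4$. The relative variance is therefore at most $(1+\gamma^2)^T-1\le e^{\gamma^2T}-1$.

\emph{Comparison with other equilibria.} An expert's utility is nonnegative at every rate. Her overall utility is thus at least $(1-\delta)(K-1)H\ge(K-1)H-\varepsilon$, because $(K-1)H\le L$. By (a), no equilibrium gives her more than $(K-1)H+(K+1)\varepsilon$. The challenger's utility lies in $[0,\varepsilon]$ in every equilibrium.

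(c) The cost $H$ is a fixed positive multiple of $T$. We have $(1-\gamma\mu)^T\le e^{-\mu T^{1/3}}$ and, for $T\ge3$, $a^{-T}\le(1-\gamma)^{-T}\le e^{2T^{1/3}}$. So all three conditions in \eqref{eq:cond} hold for large $T$. Finally, $\gamma^2T=T^{-1/3}$.
\end{proof}

\end{document}
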